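\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Tt}{\mathcal T}
\newcommand{\MCE}{\operatorname{MCE}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Cmin}[1]{C^*_{\min}(#1)}
\newcommand{\Ahat}{\widehat{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{rmks}[theorem]{Remarks}

\numberwithin{equation}{section}

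\title[Co-universal $C^*$-algebras]{Co-universal
\texorpdfstring{$C^*$}{C*}-algebras of higher-rank graphs and inverse
semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sims showed that, up to rescaling the generators, a row-finite directed graph
has a smallest Toeplitz-Cuntz-Krieger family with nonzero vertex projections.
We determine exactly when such a co-universal family exists for a finitely
aligned $k$-graph, and more generally for a countable inverse semigroup with
zero. For a $k$-graph, the criterion is that periods occurring in unrelated
parts of the graph be independent in homology. It holds for all directed
graphs and all cofinal $k$-graphs. It fails for a $2$-graph with three
vertices, which has no co-universal algebra even if arbitrary surjections are
allowed. For every finitely aligned $k$-graph we also classify the minimal
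families, and give explicit relations which decide when a homomorphism onto
$\Cmin{\Lambda}$ that rescales the generators is injective.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about when a system of partial isometries has a smallest nonzero
realisation. Sims \cite{Sims} settled the question for row-finite directed
graphs. We settle it for all finitely aligned higher-rank graphs and for all
countable inverse semigroups with zero.

A \emph{$k$-graph} \cite{KP} is a countable category $\Lambda$ with a functor
$d : \Lambda \to \NN^k$ such that whenever $d(\lambda) = m+n$, there is a
unique factorisation $\lambda = \mu\nu$ with $d(\mu) = m$ and $d(\nu) = n$.
The $1$-graphs are the path categories $E^*$ of countable directed graphs $E$.
Write $\MCE(\mu,\nu)$ for the set of elements of $\mu\Lambda \cap \nu\Lambda$
of degree $d(\mu) \vee d(\nu)$. When all these sets are finite, $\Lambda$ is
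\emph{finitely aligned}; every $1$-graph has this property. A
\emph{Toeplitz-Cuntz-Krieger $\Lambda$-family} \cite{RS} is then a family
$t = \{t_\lambda : \lambda \in \Lambda\}$ of partial isometries such that
\begin{itemize}
\item[(T1)] the $t_v$, for $v \in \Lambda^0$, are pairwise orthogonal
    projections;
\item[(T2)] $t_\mu t_\nu = t_{\mu\nu}$ whenever $s(\mu) = r(\nu)$; and
\item[(T3)] $t_\mu^* t_\nu = \sum_{\mu\alpha = \nu\beta \in \MCE(\mu,\nu)}
    t_\alpha t_\beta^*$ for all $\mu,\nu$.
\end{itemize}
A set $F \subset v\Lambda$ is \emph{exhaustive} if each element of $v\Lambda$
has a common extension with an element of $F$. The family $t$ is a
\emph{Cuntz-Krieger family} \cite{RSY} if also
\begin{itemize}
\item[(CK)] $\prod_{\alpha \in F}(t_v - t_\alpha t_\alpha^*) = 0$ for each
    finite exhaustive $F \subset v\Lambda$.
\end{itemize}

Call $t$ \emph{nonvanishing} if every $t_v$ is nonzero. We say that a
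nonvanishing Toeplitz-Cuntz-Krieger family $T$ is \emph{co-universal} if for
every nonvanishing Toeplitz-Cuntz-Krieger family $t$ there are a functor
$\kappa : \Lambda \to \TT$ and a homomorphism
\[
\psi : C^*(t) \to C^*(T)
\quad\text{with}\quad
\psi(t_\lambda) = \kappa(\lambda) T_\lambda \text{ for all } \lambda.
\]
The scalars are needed already for a graph consisting of one loop.

The main theorem of \cite{Sims} provides a co-universal family for each
row-finite directed graph, and says when $\psi$ is injective. Its motivation
was Katsura's co-universal property for gauge-compatible representations
\cite{Katsura}, which has since been extended well beyond $k$-graphs
\cite{BSV}. Without a gauge action, the extensions known to us exclude
periodicity. Sims and Webster \cite{SW} treat arbitrary directed graphs in
which every cycle has an entrance, and Kang and Sims \cite{KS} treat aperiodic
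finitely aligned $k$-graphs. In both cases $\kappa$ can be taken trivial.

These results suggest that every finitely aligned $k$-graph might have a
co-universal family. This is false (Example~\ref{ex:counter}), and our first
main theorem, Theorem~\ref{thm:existence}, identifies the only obstruction.
Periodicity in $\Lambda$ is recorded by the \emph{cycline pairs} of Brown,
Nagy and Reznikoff \cite{BNR}. These are the pairs $(\mu,\nu)$ with
$s(\mu) = s(\nu)$ such that $\MCE(\mu\tau,\nu\tau) \neq \emptyset$ for all
$\tau \in s(\mu)\Lambda$. Each determines a homology class $[\mu] - [\nu]$. We
prove that a co-universal family exists if and only if there is no relation
\[
([\mu_1] - [\nu_1]) + \dots + ([\mu_n] - [\nu_n]) = 0
\]
in which the $(\mu_i,\nu_i)$ are cycline pairs with $\mu_i \neq \nu_i$ and no
two of the vertices $s(\mu_i)$ have a common ancestor. We deduce this from a
necessary and sufficient condition valid for every countable inverse semigroup
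with zero.

Our second main theorem, Theorem~\ref{thm:relations}, extends the injectivity
criterion of \cite{Sims} to all finitely aligned $k$-graphs. Along with these
two theorems we obtain:
\begin{itemize}
\item the existence theorem of \cite{Sims} for every countable directed graph
    and every cofinal finitely aligned $k$-graph;
\item a substitute for co-universality which holds for every finitely aligned
    $k$-graph, in which the scalars may vary from orbit to orbit;
\item a classification of the minimal nonvanishing families; and
\item a $2$-graph whose co-universal algebra satisfies relations that do not
    follow from (CK) and the identification of cycline pairs.
\end{itemize}

The proof in \cite{Sims} rests on a catalogue of primitive ideals. Christensen
and Neshveyev \cite{CN2} have since described the primitive spectrum for
amenable groupoids with abelian isotropy, which in principle determines all
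ideals of $k$-graph algebras. Our existence theorem needs neither such a
description nor amenability. It uses states concentrated at a point, a
technique we take from \cite{BNRSW, CN1}. In particular,
Lemma~\ref{lem:key} is a relative of \cite[Theorem~A]{CN1}, and
Lemma~\ref{lem:minimal} is a variant of the uniqueness theorems for essential
groupoid algebras \cite{EPi, KM}. The further ingredients are an invariant
selection of characters at generic points, and the homological condition which
allows that selection to be made constant.

Our results have the following limits. One of the two conditions for inverse
semigroups, condition~(N) below, refers to representations. It is automatic
for $k$-graphs, and it reduces to an algebraic condition when the isotropy is
polycyclic-by-finite, but that reduction fails in general. The injectivity
criterion uses amenability, and we prove it only for $k$-graphs. Finally, we
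do not characterise when all the minimal algebras are merely abstractly
isomorphic.

\section{Preliminaries}

Throughout, $\Sigma \neq \{0\}$ is a countable inverse semigroup with zero. A
\emph{representation} of $\Sigma$ is a multiplicative, $*$-preserving map
$a \mapsto t_a$ into a $C^*$-algebra with $t_0 = 0$. It is
\emph{nonvanishing} if $t_e \neq 0$ for every nonzero idempotent $e$. We
regard representations as homomorphisms of the universal $C^*$-algebra
$C^*_0(\Sigma)$. We write $t \succeq u$ if $\ker t \subset \ker u$; that is,
if $t_a \mapsto u_a$ extends to a homomorphism $C^*(t) \to C^*(u)$. We write
$t \simeq u$ if the kernels are equal. A nonvanishing $t$ is \emph{minimal} if
$t \simeq u$ for every nonvanishing $u$ with $t \succeq u$.

Let $A = A(\Sigma)$ be the abelian group with generators $[a]$, for
$a \neq 0$, and relations $[ab] = [a] + [b]$ whenever $ab \neq 0$. Nonzero
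idempotents have class $0$, and $[a^*] = -[a]$. The dual group $\Ahat$ is
compact and metrisable. For $\kappa \in \Ahat$ we abbreviate $\kappa([a])$ to
$\kappa(a)$, and write $\kappa t$ for the representation
$a \mapsto \kappa(a)t_a$. Note that $t \succeq u$ implies
$\kappa t \succeq \kappa u$. A nonvanishing representation $T$ is
\emph{co-universal} if for each nonvanishing $t$ there exists
$\kappa \in \Ahat$ with $t \succeq \kappa T$.

We recall some standard facts from \cite{Exel}. Let $\Omega$ be the set of
ultrafilters in the semilattice of idempotents of $\Sigma$. A filter $x$ is an
ultrafilter if and only if for each idempotent $f \notin x$ there exists
$e \in x$ with $ef = 0$. So $\Omega$ is a $G_\delta$ subset of
$\{0,1\}^\Sigma$, and hence a Polish space. The sets
$Z(e) = \{x \in \Omega : e \in x\}$ are clopen, form a basis, and are nonempty
for $e \neq 0$. Each $a \in \Sigma$ acts by a homeomorphism
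$Z(a^*a) \to Z(aa^*)$, where $a \cdot x$ is the filter generated by $axa^*$.
Put
\[
\Fix(a) = \{x \in Z(a^*a) : a \cdot x = x\}
\quad\text{and}\quad
\Sigma_x = \{a \in \Sigma : x \in \Fix(a)\}.
\]
Then $\Fix(a)$ is closed and $\Sigma_x$ is an inverse subsemigroup. The set
$A_x = \{[a] : a \in \Sigma_x\}$ is a subgroup of $A$ which depends only on
the orbit of $x$. We write $U_a$ for the union of the orbits which meet
$Z(a^*a)$. This is an open invariant set, and $U_{a^*} = U_a$.

We call $a \neq 0$ \emph{cycline} if $faf \neq 0$ for every nonzero idempotent
$f \le a^*a$. These elements appear under other names in
\cite{EPa, Starling}. We call $a$ and $b$ \emph{separated} if
$a\Sigma b = \{0\}$. A point of $\Omega$ is \emph{generic} if it lies on the
boundary of none of the sets $\Fix(a)$, and $\Omega_0$ denotes the set of
generic points.

\begin{lemma}\label{lem:basics}
\begin{enumerate}
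\item The set $\Omega_0$ is an invariant dense $G_\delta$ in $\Omega$, and
    each $\Fix(a) \cap \Omega_0$ is clopen in $\Omega_0$.
\item If $x \in \Omega$ and $a \notin \Sigma_x$, then $eae = 0$ for some
    $e \in x$.
\item A nonzero $a$ is cycline if and only if $\Fix(a) = Z(a^*a)$. If
    $x \in \Omega_0$ and $a \in \Sigma_x$, then $ae$ is cycline for all
    sufficiently small $e \in x$.
\item Elements $a$ and $b$ are separated if and only if
    $U_a \cap U_b = \emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Boundaries of closed sets are closed and nowhere dense, so only invariance
needs comment. If $x \in \Omega_0$ and $a$ fixes $b \cdot x$, then $b^*ab$
fixes $x$, and hence fixes a neighbourhood $V$ of $x$ pointwise. So $a$ fixes
$b \cdot V$ pointwise.

(2) If $a^*a \notin x$, choose $e \in x$ with $a^*ae = 0$. Otherwise
$a \cdot x \neq x$, so there exists $e \le a^*a$ in $x$ such that $Z(e)$ is
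disjoint from $a \cdot Z(e) = Z(aea^*)$. Then $eae = (eaea^*)a = 0$.

(3) If $\Fix(a) = Z(a^*a)$ and $0 \neq f \le a^*a$, then $faf$ fixes the
points of $Z(f)$, so is nonzero. The converse follows from~(2). The last
assertion holds because $x$ is interior to $\Fix(a)$.

(4) We have $acb \neq 0$ if and only if $c$ carries some point of $Z(bb^*)$
into $Z(a^*a)$.
\end{proof}

Define a representation $S$ on $\ell^2(\Omega_0)$ by
$S_a\xi_x = \xi_{a \cdot x}$ if $a^*a \in x$, and $S_a \xi_x = 0$ otherwise.
It is nonvanishing because $\Omega_0$ is dense. We set
$\Cmin{\Sigma} := C^*(S)$.

Now let $\Lambda$ be a finitely aligned $k$-graph. Identify
$\lambda \in \Lambda$ with the partial bijection $\alpha \mapsto \lambda\alpha$
of $\Lambda$, and let $\Sigma_\Lambda$ be the inverse semigroup generated by
these maps and the empty map. Induction on word length shows that the domain
of each $a \in \Sigma_\Lambda$ is a finite union of sets $\nu\Lambda$, and that
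\begin{equation}\label{eq:local}
s(a(\nu)) = s(\nu) \quad\text{and}\quad a\nu\nu^* = a(\nu)\nu^*
\qquad\text{for } \nu \in \dom a.
\end{equation}
The universal algebra $\Tt C^*(\Lambda)$ for (T1)--(T3) acts faithfully on
$\ell^2(\Lambda)$ by \cite[Theorem~8.1]{RS}, so it contains a copy of
$\Sigma_\Lambda$. Each Toeplitz-Cuntz-Krieger family therefore extends to a
representation of $\Sigma_\Lambda$. The two meanings of ``nonvanishing''
agree, because each nonzero idempotent dominates some $\nu\nu^*$. We write
$\Cmin{\Lambda}$ for $\Cmin{\Sigma_\Lambda}$.

Let $A(\Lambda)$ be the abelian group with generators $[\lambda]$ and
relations $[\mu\nu] = [\mu] + [\nu]$. Suppose that $a$ is given by a word in
the $\lambda$ and $\lambda^*$, and that $\nu \in \dom a$. Then
$[a(\nu)] - [\nu]$ is the signed sum of the letters, so it depends on neither
$\nu$ nor the word. This identifies $A(\Sigma_\Lambda)$ with $A(\Lambda)$, and
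$\Ahat$ with the group of functors $\Lambda \to \TT$. The degree induces a
homomorphism $d : A(\Lambda) \to \ZZ^k$, and we write $d(a)$ for $d([a])$. The
kernel of the map $[\lambda] \mapsto s(\lambda) - r(\lambda)$ from
$A(\Lambda)$ to $\ZZ\Lambda^0$ is the first homology group of $\Lambda$ (see
\cite{KPS}). It contains $[\mu] - [\nu]$ for every cycline pair.

Testing on the idempotents $\nu\tau(\nu\tau)^*$ shows that $\mu\nu^*$ is
cycline exactly when $(\mu,\nu)$ is a cycline pair. By unique factorisation,
\begin{equation}\label{eq:degree}
\text{if $(\mu,\nu)$ is a cycline pair and $d(\mu) = d(\nu)$, then
$\mu = \nu$.}
\end{equation}
A \emph{common ancestor} of vertices $v$ and $v'$ is a vertex $w$ for which
$v\Lambda w$ and $v'\Lambda w$ are both nonempty. By~\eqref{eq:local}, one
exists if and only if $v\Sigma_\Lambda v' \neq \{0\}$. So nonzero elements
$\mu\nu^*$ and $\alpha\beta^*$ are separated exactly when $s(\mu)$ and
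$s(\alpha)$ have no common ancestor.

Let $W$ be the path space of $\Lambda$. Its elements are the nonempty sets
$x \subset \Lambda$ which are closed under taking initial segments, and in
which any two elements have a common extension. Each $x \in W$ determines the
filter $\{e : x \cap \dom e \neq \emptyset\}$. An ultrafilter containing an
idempotent $e$ with domain $\bigcup_{j=1}^n \nu_j\Lambda$ contains some
$\nu_j\nu_j^*$, since otherwise it would contain an idempotent orthogonal to
all of them, and hence to $e$. It follows that $\Omega$ is identified with the
set of maximal elements of $W$. The action of $\Sigma_\Lambda$ extends to $W$:
if $x$ meets $\dom a$, then $a \cdot x$ consists of the initial segments of
elements of $a(x \cap \dom a)$.

\section{Existence of the co-universal
\texorpdfstring{$C^*$}{C*}-algebra}\label{sec:existence}

The following theorem gives the criterion for inverse semigroups, and the form
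it takes for $k$-graphs.

\begin{theorem}\label{thm:existence}
\begin{enumerate}
\item A countable inverse semigroup $\Sigma$ with zero has a co-universal
    representation if and only if it satisfies the following two conditions.
    \begin{itemize}
    \item[(I)] If $a_1, \dots, a_n$ are pairwise separated cycline elements
        and $\sum_i [a_i] = 0$, then every $[a_i]$ is zero.
    \item[(N)] If $a_1, \dots, a_n$ are cycline elements with $[a_i] = 0$ and
        $a_i^*a_i = a_1^*a_1$ for all $i$, then $\|\sum_i t_{a_i}\| = n$ for
        every nonvanishing representation $t$.
    \end{itemize}
    In that case $S$ is co-universal.
\item For a finitely aligned $k$-graph $\Lambda$, the following are
    equivalent.
    \begin{itemize}
    \item[(a)] There is a co-universal Toeplitz-Cuntz-Krieger
        $\Lambda$-family.
    \item[(b)] The generators $S_\lambda$ of $\Cmin{\Lambda}$ form such a
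        family.
    \item[(c)] If $n \ge 1$ and $(\mu_1,\nu_1), \dots, (\mu_n,\nu_n)$ are
        cycline pairs such that $\mu_i \neq \nu_i$ for all $i$, and $s(\mu_i)$
        and $s(\mu_j)$ have no common ancestor for $i \neq j$, then
        $\sum_i([\mu_i] - [\nu_i]) \neq 0$ in $A(\Lambda)$.
    \end{itemize}
\end{enumerate}
\end{theorem}

\begin{rmks}\label{rmk:N}
\begin{enumerate}
\item Condition (N) follows from the algebraic condition
    \begin{itemize}
    \item[(N$_0$)] for each cycline $a$ with $[a] = 0$ there is a nonzero
        idempotent $f$ with $af = f$.
    \end{itemize}
    Indeed, put $f_0 = a_1^*a_1$ and apply (N$_0$) successively to the
    elements $a_if_{i-1}$. This gives $f_0 \ge \dots \ge f_n \neq 0$ with
    $a_if_i = f_i$, and then $(\sum_i t_{a_i})t_{f_n} = nt_{f_n}$. Every
    $\Sigma_\Lambda$ satisfies (N$_0$), by \eqref{eq:local}
    and~\eqref{eq:degree}. Proposition~\ref{prop:algebraic} gives a large
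    class in which (N) and (N$_0$) are equivalent.
\item They are not equivalent in general. Let $\Sigma = \Gamma \cup \{0\}$,
    where $\Gamma$ is the group of finitely supported permutations of $\NN$.
    Then (N$_0$) fails because $\Gamma$ is not abelian. A Young diagram with
    more than $(m-1)^2$ boxes has a row or column of length at least $m$. So
    by the branching rule, every nonzero unitary representation of $\Gamma$
    has a nonzero vector fixed by the alternating group on the first $m$
    letters. Since $m$ is arbitrary, (N) holds.
\end{enumerate}
\end{rmks}

As in \cite{Sims}, a \emph{cutting set} for a directed graph consists of one
edge from each cycle without an entrance.

\begin{cor}\label{cor:graphs}
\begin{enumerate}
\item The family $S$ is co-universal for every countable directed graph $E$.
    Given a cutting set $X$, the functor $\kappa$ can be chosen equal to $1$
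    on all edges outside $X$.
\item The family $S$ is co-universal for every finitely aligned $k$-graph in
    which any two vertices have a common ancestor, and so for every cofinal
    one.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $(\mu,\nu)$ be a cycline pair with $\mu \neq \nu$. One path extends
the other; say $\mu = \nu\rho$. Each $\tau \in s(\rho)E^*$ is an initial
segment of $\rho\tau$, and hence of $\rho^\infty$. So $\rho$ is a power of a
cycle without an entrance. Sources with no common ancestor give cycles with no
edge in common, and $A(E^*)$ is free abelian on the edges. Hence~(c) holds.

Given $\kappa$, there is a functor $\kappa'$ which is $1$ on the edges outside
$X$ and agrees with $\kappa$ on each cycle without an entrance. Then $\kappa$
and $\kappa'$ agree on $A_x$ for all $x \in \Omega_0$, so
$\kappa S \simeq \kappa' S$ by Lemma~\ref{lem:minimal} below.

(2) Only $n = 1$ can occur in~(c), and \eqref{eq:degree} covers that case.
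\end{proof}

To prove Theorem~\ref{thm:existence}, we allow the character $\kappa$ to
depend on the orbit. We will show that (N) gives co-universality in this
relaxed sense, and that (I) is exactly what is needed to remove the
dependence.

\begin{notation}\label{ntn:fields}
For $x \in \Omega_0$ and $\kappa \in \Ahat$, let $\pi_{x,\kappa}$ be the
restriction of $\kappa S$ to the $\ell^2$-space of the orbit of $x$. The vector
$\xi_x$ is cyclic, and its state is given by
\[
\omega_{x,\kappa}(a) =
\begin{cases}
\kappa(a) & \text{if } a \in \Sigma_x \\
0 & \text{otherwise.}
\end{cases}
\]
So $t \succeq \pi_{x,\kappa}$ if and only if $\omega_{x,\kappa}$ vanishes on
$\ker t$. By Lemma~\ref{lem:basics}(1),
\begin{equation}\label{eq:continuous}
(x,\kappa) \mapsto \omega_{x,\kappa}
\text{ is weak$^*$-continuous on } \Omega_0 \times \Ahat.
\end{equation}
A \emph{gauge field} is a continuous function $\zeta : Y_\zeta \to \Ahat$
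which is constant on orbits, where $Y_\zeta$ is an invariant dense $G_\delta$
subset of $\Omega_0$. We write $S^\zeta$ for the direct sum of the
$\pi_{x,\zeta(x)}$ over the orbits in $Y_\zeta$. This is a nonvanishing
representation on $\ell^2(Y_\zeta)$. The constant field $\kappa$ on $\Omega_0$
gives $\kappa S$.
\end{notation}

\begin{lemma}\label{lem:minimal}
Let $\zeta$ and $\eta$ be gauge fields. Then $S^\zeta$ is minimal. Moreover,
$S^\zeta \simeq S^\eta$ if and only if $\zeta(x)$ and $\eta(x)$ agree on $A_x$
for every $x \in Y_\zeta \cap Y_\eta$.
\end{lemma}
\begin{proof}
Say that a state $\phi$ of $C^*_0(\Sigma)$ is \emph{concentrated at $x$} if
$\phi(e) = 1$ for all $e \in x$. In that case $\phi(a) = \phi(eae)$ for all
$a \in \Sigma$ and $e \in x$.

Fix $x \in Y_\zeta$. We claim that $\omega_{x,\zeta(x)}$ is the only state
$\phi$ which is concentrated at $x$ and vanishes on $\ker S^\zeta$. For
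$a \notin \Sigma_x$, Lemma~\ref{lem:basics}(2) gives $\phi(a) = 0$. For
$a \in \Sigma_x$ and $\varepsilon > 0$, choose $e \in x$ such that
$Z(e) \subset \Fix(a)$ and $|\zeta(y)(a) - \zeta(x)(a)| \le \varepsilon$ for
all $y \in Z(e) \cap Y_\zeta$. Then
$\|S^\zeta_{eae} - \zeta(x)(a)S^\zeta_e\| \le \varepsilon$, so
$|\phi(a) - \zeta(x)(a)| \le \varepsilon$. This proves the claim.

Suppose that $S^\zeta \succeq t$ with $t$ nonvanishing. The $t_e$, for
$e \in x$, form a decreasing net of nonzero projections. By weak$^*$
compactness, some state concentrated at $x$ vanishes on $\ker t$. By the claim
this state is $\omega_{x,\zeta(x)}$. Hence $t \succeq \pi_{x,\zeta(x)}$ for
all $x \in Y_\zeta$, and $t \succeq S^\zeta$. So $S^\zeta$ is minimal.

If $S^\zeta \simeq S^\eta$, the claim gives
$\omega_{x,\zeta(x)} = \omega_{x,\eta(x)}$ for $x \in Y_\zeta \cap Y_\eta$,
which is the stated condition. Conversely, that condition implies that
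$\omega_{x,\eta(x)}$ vanishes on $\ker S^\zeta$ for $x$ in the dense subset
$Y_\zeta \cap Y_\eta$ of $Y_\eta$. By~\eqref{eq:continuous} it does so for all
$x \in Y_\eta$. Thus $S^\zeta \succeq S^\eta$, and symmetry finishes the proof.
\end{proof}

\begin{prop}\label{prop:field}
Condition \textup{(N)} holds if and only if for every nonvanishing
representation $t$ there is a gauge field $\zeta$ with $t \succeq S^\zeta$.
\end{prop}

Before proving the proposition we deal with a single orbit.

\begin{lemma}\label{lem:key}
Suppose that \textup{(N)} holds, that $t$ is nonvanishing, and that
$x \in \Omega_0$. Then $t \succeq \pi_{x,\kappa}$ for some $\kappa \in \Ahat$.
\end{lemma}
\begin{proof}
Let $N_x = \{a \in \Sigma_x : [a] = 0\}$, and note that $x \subset N_x$. Fix a
finite set $F \subset N_x$. By Lemma~\ref{lem:basics}(3) there exists
$e \in x$ such that $e \le a^*a$ and $ae$ is cycline for all $a \in F$. By~(N),
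the element $h = t_e + \sum_{a \in F} t_{ae}$ has norm $|F| + 1$. So some
state $\phi$ of $C^*(t)$ satisfies $\phi(h^*h) = (|F|+1)^2$. Expanding $h^*h$
as a sum of $(|F|+1)^2$ contractions, we see that $\phi$ takes the value $1$
on each of them. In particular $\phi(t_e) = 1$, and
$\phi(t_a) = \phi(t_et_at_e) = 1$ for $a \in F$. By weak$^*$ compactness there
is a state with $\phi(t_a) = 1$ for all $a \in N_x$.

Let $\pi$ be its GNS representation, and let $\Hh_0$ be the space of vectors
fixed by $\pi(t_a)$ for all $a \in N_x$. This space contains the cyclic vector.
Let $b \in \Sigma_x$, $a \in N_x$ and $\xi \in \Hh_0$. Since $b^*ab$ and $b^*b$
belong to $N_x$,
\[
\langle \pi(t_a)\pi(t_b)\xi, \pi(t_b)\xi\rangle
    = \|\xi\|^2 = \|\pi(t_b)\xi\|^2.
\]
As $\pi(t_a)$ is a contraction, it fixes $\pi(t_b)\xi$. Hence each $\pi(t_b)$
with $b \in \Sigma_x$ restricts to a unitary $V_b$ on $\Hh_0$. If $[b] = [c]$,
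then $b^*c \in N_x$, so $V_b = V_c$. Thus $V$ is a unitary representation of
the abelian group $A_x$.

Let $\Phi$ be the compression of $\pi$ to $\Hh_0$. Then $\Phi(t_b) = V_b$ for
$b \in \Sigma_x$, and $\Phi(t_b) = 0$ for $b \notin \Sigma_x$ by
Lemma~\ref{lem:basics}(2). So $\Phi$ takes values in the commutative algebra
$C^*(V)$. Choose a character $\chi$ of $C^*(V)$, and extend the character
$[b] \mapsto \chi(V_b)$ of $A_x$ to $\kappa \in \Ahat$. Then
$\omega_{x,\kappa} = \chi \circ \Phi \circ t$, which vanishes on $\ker t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
For $a_1, \dots, a_n$ as in~(N) we have
$\sum_i S^\zeta_{a_i} = nS^\zeta_{a_1^*a_1}$, which has norm $n$. This gives
the ``if'' direction.

Suppose that (N) holds and that $t$ is nonvanishing. For $x \in \Omega_0$ put
\[
R(x) = \{\kappa \in \Ahat : t \succeq \pi_{x,\kappa}\}.
\]
This set depends only on the orbit of $x$, and it is nonempty by
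Lemma~\ref{lem:key}. By~\eqref{eq:continuous}, the set
$\{(x,\kappa) : \kappa \in R(x)\}$ is closed in $\Omega_0 \times \Ahat$.

Fix a continuous surjection $q$ from the Cantor set in $[0,1]$ onto $\Ahat$,
and define $m(x) = \min q^{-1}(R(x))$. If $x_j \to x$ and $m(x_j) \to c$, then
$q(c) \in R(x)$, so $m(x) \le c$. Hence $m$ is lower semicontinuous on the
Polish space $\Omega_0$, and its points of continuity form a dense $G_\delta$
set $Y$. The set $Y$ is invariant, because $m$ is constant on orbits and
$\Sigma$ acts by homeomorphisms between open subsets of $\Omega_0$. So
$\zeta = q \circ m|_Y$ is a gauge field. We have $\zeta(x) \in R(x)$ for all
$x \in Y$, and therefore $t \succeq S^\zeta$.
\end{proof}

\begin{lemma}\label{lem:constant}
Condition \textup{(I)} holds if and only if for every gauge field $\zeta$ there
exists $\kappa \in \Ahat$ with $S^\zeta \simeq \kappa S$.
\end{lemma}
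\begin{proof}
Suppose that (I) fails. Choose pairwise separated cycline elements $a_i$ with
$\sum_i [a_i] = 0$ and $[a_1] \neq 0$, and choose $\chi \in \Ahat$ with
$\chi(a_1) \neq 1$. Define a gauge field by $\zeta = \chi$ on
$\Omega_0 \cap U_{a_1}$ and $\zeta = 1$ on
$\Omega_0 \setminus \overline{U_{a_1}}$. For $i \ge 2$, the open set $U_{a_i}$
misses $\overline{U_{a_1}}$ by Lemma~\ref{lem:basics}(4). Also $[a_i] \in A_x$
whenever $x \in U_{a_i}$. If $S^\zeta \simeq \kappa S$, then
Lemma~\ref{lem:minimal} gives $\kappa(a_1) = \chi(a_1)$, and $\kappa(a_i) = 1$
for $i \ge 2$. This is impossible, because $\prod_i \kappa(a_i) = 1$.

Now suppose that (I) holds, and fix a gauge field $\zeta$ with domain $Y$. Let
$\mathcal{C}$ be the set of cycline elements $a$ with $[a] \neq 0$.

\emph{Step 1: for $a \in \mathcal{C}$, any two nonempty open invariant subsets
$V_1, V_2$ of $U_a$ intersect.} Choose nonzero idempotents $e_i \le a^*a$ with
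$Z(e_i) \subset V_i$. If $V_1 \cap V_2 = \emptyset$, then $ae_1$ and $(ae_2)^*$
are separated cycline elements with classes $[a]$ and $-[a]$, contrary to~(I).

\emph{Step 2: for $a \in \mathcal{C}$, the field $\zeta$ is constant on
$Y \cap U_a$.} If not, there are disjoint open sets $O_1, O_2 \subset \Ahat$
and nonempty open sets $V_1, V_2 \subset U_a$ with
$\zeta(Y \cap V_i) \subset O_i$. Since $Y$ and $\zeta$ are invariant, we may
replace each $V_i$ by the union of the orbits which meet it. By Step~1 the open
set $V_1 \cap V_2$ is then nonempty. So it meets $Y$, which is impossible.

\emph{Step 3: construction of $\kappa$.} For $a, b \in \mathcal{C}$ write
$a \sim b$ if $U_a \cap U_b \neq \emptyset$. Applying Step~1 to the subsets
$U_a \cap U_b$ and $U_b \cap U_c$ of $U_b$ shows that $\sim$ is transitive, and
so is an equivalence relation. By Step~2, for each class $C$ the field $\zeta$
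takes a single value $\zeta_C$ on $Y \cap \bigcup_{a \in C} U_a$.

We claim that $P_C = \{0\} \cup \{[a] : a \in C\}$ is a subgroup of $A$. It is
closed under negation because $a^* \sim a$. Given $a, b \in C$, choose a
generic point $x \in U_a \cap U_b$. Then $[a] + [b] \in A_x$, so by
Lemma~\ref{lem:basics}(3) it equals $[c]$ for some cycline $c \in \Sigma_x$. If
$[c] \neq 0$, then $c \in C$ because $x \in U_c \cap U_a$. This proves the
claim.

Elements of distinct classes are separated, so (I) implies that the sum of the
subgroups $P_C$ is direct. Characters of a subgroup extend to $A$, so some
$\kappa \in \Ahat$ agrees with $\zeta_C$ on $P_C$ for every $C$. Let $x \in Y$
and $0 \neq h \in A_x$. Then $h = [a]$ for some cycline $a \in \Sigma_x$. If
$C$ is the class of $a$, then $\zeta(x)(h) = \zeta_C(h) = \kappa(h)$. Hence
$S^\zeta \simeq \kappa S$ by Lemma~\ref{lem:minimal}.
\end{proof}

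\begin{proof}[Proof of Theorem~\ref{thm:existence}]
(1) Suppose that (I) and (N) hold and that $t$ is nonvanishing.
Proposition~\ref{prop:field} and Lemma~\ref{lem:constant} give
$t \succeq S^\zeta \simeq \kappa S$ for some $\zeta$ and $\kappa$. So $S$ is
co-universal.

Conversely, let $T$ be co-universal. Then $S \succeq \kappa T$ for some
$\kappa$, and $S \simeq \kappa T$ because $S$ is minimal. Hence $S$ is
co-universal, and Proposition~\ref{prop:field} gives~(N). For each gauge field
$\zeta$ we have $S^\zeta \succeq \kappa' S$ for some $\kappa'$, and then
$S^\zeta \simeq \kappa' S$ by minimality. So Lemma~\ref{lem:constant}
gives~(I).

(2) By Remarks~\ref{rmk:N}, $\Sigma_\Lambda$ satisfies~(N). By
\eqref{eq:degree}, a failure of~(c) gives a failure of~(I) with
$a_i = \mu_i\nu_i^*$. Conversely, given a failure of~(I), discard the $a_i$ of
class zero and use~\eqref{eq:local} to restrict the others to elements
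$\mu_i\nu_i^*$. This gives a failure of~(c). So (c) is equivalent to~(I).

The set $Z(\mu\mu^*) \cap Z(\nu\nu^*)$ is the disjoint union of the
$Z(\lambda\lambda^*)$ with $\lambda \in \MCE(\mu,\nu)$. Hence
\[
S^\zeta_{\mu\mu^*}S^\zeta_{\nu\nu^*}
    = \sum_{\lambda \in \MCE(\mu,\nu)} S^\zeta_{\lambda\lambda^*}
\]
for every gauge field $\zeta$. Multiplying by $(S^\zeta_\mu)^*$ on the left and
$S^\zeta_\nu$ on the right gives~(T3), and (T1) and (T2) are clear. So each
$S^\zeta$, and in particular $S$, comes from a Toeplitz-Cuntz-Krieger family.
Now (c) implies (b) by~(1), and (b) implies (a). The derivation of~(I) above
applied co-universality only to representations of the form $S^\zeta$, so it
also shows that (a) implies~(c).
\end{proof}

The next example shows that (c) can fail for a finite $2$-graph with no
sources. It also shows that the failure is not caused by our insistence that
generators map to multiples of generators.

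\begin{example}\label{ex:counter}
Let $E$ have vertices $u, w_1, w_2$, a loop $e$ at $u$, a loop $g_i$ at each
$w_i$, and an edge $f_i$ from each $w_i$ to $u$. Let $\Lambda = E^* \times \NN$,
and write $c_v = (v,1)$ for $v \in E^0$. The pairs $(c_{w_1}, w_1)$ and
$(w_2, c_{w_2})$ are cycline, and $w_1$ and $w_2$ have no common ancestor. Since
$c_uf_i = f_ic_{w_i}$, we have $[c_{w_1}] = [c_u] = [c_{w_2}]$. So (c) fails.

We claim that there are nonvanishing Cuntz-Krieger families, generating
algebras $B_+$ and $B_-$, such that \emph{no algebra generated by a
nonvanishing Toeplitz-Cuntz-Krieger $\Lambda$-family is isomorphic to a
quotient of both $B_+$ and $B_-$.}

Here $\Omega$ is the infinite-path space of $E$. The generic points are those
other than $e^\infty$. They are isolated, and they form two orbits
\[
O_i = \{g_i^\infty\} \cup \{e^nf_ig_i^\infty : n \ge 0\} \qquad (i = 1,2).
\]
For any gauge field $\zeta$, the projections $S^\zeta_{w_i}$ have rank one, so
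$C^*(S^\zeta)$ contains $\Kk(\ell^2(O_1)) \oplus \Kk(\ell^2(O_2))$. By
Proposition~\ref{prop:field}, any algebra $B$ generated by a nonvanishing
family therefore has two inequivalent infinite-dimensional irreducible
representations.

Let $B_+ = C^*(S)$. Let $B_- = C^*(S^\zeta)$, where $\zeta$ is trivial on $O_1$
and is $\lambda \mapsto (-1)^{d(\lambda)_2}$ on $O_2$. Up to a finite-rank
operator, $S_e$ is the direct sum of two unilateral shifts. The $S_{f_i}$ and
$S_{g_i}$ have rank one, and $S_{c_v} = S_v$. The family $S^\zeta$ differs from
$S$ on edges only in that $\sum_v S^\zeta_{c_v} = 1 \oplus (-1)$. So, with $\Tt$
the classical Toeplitz algebra,
\[
B_+ \cong \{(b_1,b_2) \in \Tt \oplus \Tt : b_1 - b_2 \in \Kk\}
\quad\text{and}\quad
B_- \cong \Tt \oplus \Tt.
\]
Each of these has exactly two infinite-dimensional irreducible representations
up to equivalence, and their direct sum is faithful. Hence any surjection
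$B_\pm \to B$ is an isomorphism. But $B_+$ has centre $\CC$ and $B_-$ has
centre $\CC^2$. This proves the claim.
\end{example}

We end the section by making the criterion algebraic for a large class of
inverse semigroups. For $x \in \Omega$, elements $b$ and $c$ with
$b^*b, c^*c \in x$ have the same \emph{germ}, written $b_x = c_x$, if
$be = ce$ for some $e \in x$. Let $\Gg_x$ be the set of germs at $x$. The germs
of elements of $\Sigma_x$ form the \emph{isotropy group} at $x$, and those of
class zero form a subgroup $K_x$.

\begin{prop}\label{prop:algebraic}
Suppose that for each $x \in \Omega_0$, the group $K_x$ is either trivial, or
finitely generated with a nontrivial finite quotient. Then \textup{(N)} is
equivalent to \textup{(N$_0$)}. In particular, this is so if all isotropy
groups are polycyclic-by-finite.
\end{prop}
\begin{proof}
Suppose that (N$_0$) fails for $a$. Then $K_x$ is nontrivial for all generic
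$x \in Z(a^*a)$. Let $e$ be an idempotent, let $F$ be a finite set of cycline
elements $b$ with $[b] = 0$ and $b^*b = e$, and let $Q$ be a nontrivial finite
group. Write $X(e,F,Q)$ for the set of generic $y \in Z(e)$ such that
$\{b_y : b \in F\}$ generates $K_y$ and $Q$ is a quotient of $K_y$. This set is
Borel, since it is a countable Boolean combination of sets $\Fix(b)$, their
interiors, and open sets $\{y : b_y = c_y\}$.

By hypothesis and Lemma~\ref{lem:basics}(3), countably many of these sets cover
$Z(a^*a) \cap \Omega_0$. So one of them, $X = X(e,F,Q)$, is comeagre in $Z(f)$
for some nonzero $f \le e$. Removing from $\Omega_0$ the orbits which meet
$Z(f) \setminus X$ leaves an invariant comeagre set $Y$ with
$Y \cap Z(f) \subset X$.

Fix a nontrivial irreducible representation $\sigma$ of $Q$ on $\Hh_\sigma$.
For each $x \in Y \cap Z(f)$, compose it with a surjection $K_x \to Q$ to
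obtain $\sigma_x$. Let $t^x$ be the induced representation of $\Sigma$. It acts
by left translation on the functions $\xi : \Gg_x \to \Hh_\sigma$ which satisfy
$\xi(gh) = \sigma_x(h)^*\xi(g)$ for $h \in K_x$ and are square-summable over
$\Gg_x/K_x$. Let $t$ be the direct sum of all the $t^x$ and of the $\pi_{x,1}$
for $x \in Y \setminus U_f$. It is nonvanishing because $Y$ is dense.

The range of $t_f$ is a direct sum of copies of $\Hh_\sigma$, indexed by the
cosets $gK_x$ for which $y = g \cdot x$ lies in $Z(f)$. For $b \in F$, the
operator $t_{bf}$ acts on such a copy as $\sigma_x(g^{-1}b_yg)$. Since
$y \in X$, the elements $g^{-1}b_yg$ generate $g^{-1}K_yg = K_x$. Hence
\[
\Big\|t_f + \sum_{b \in F} t_{bf}\Big\|
    \le \max \Big\|1 + \sum_{b \in F} \sigma(q_b)\Big\|,
\]
where the maximum is over the finitely many generating families
$(q_b)_{b \in F}$ of $Q$. This is less than $|F| + 1$, because $\sigma$ is
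finite-dimensional and has no nonzero fixed vector. So (N) fails.

The other implication is in Remarks~\ref{rmk:N}. The last assertion holds
because subgroups of polycyclic-by-finite groups are finitely generated and
residually finite.
\end{proof}

\section{Properties of the co-universal
\texorpdfstring{$C^*$}{C*}-algebra}\label{sec:properties}

We first record that the co-universal algebra is unique, and describe what
replaces it for a $k$-graph which fails~(c). We then turn to injectivity.

\begin{cor}\label{cor:unique}
Every co-universal representation of $\Sigma$ is equivalent to $\kappa S$ for
some $\kappa \in \Ahat$, and so generates a copy of $\Cmin{\Sigma}$. For any
$\Sigma$, a homomorphism of $\Cmin{\Sigma}$ is injective if and only if it is
nonzero on $S_e$ for every nonzero idempotent $e$.
\end{cor}
\begin{proof}
Both assertions follow from the minimality of $S$.
\end{proof}

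For a $k$-graph we regard $z \in \TT^k$ as the character $a \mapsto z^{d(a)}$.

\begin{cor}\label{cor:classification}
Let $\Lambda$ be any finitely aligned $k$-graph. For every nonvanishing
Toeplitz-Cuntz-Krieger family $t$ there is a $\TT^k$-valued gauge field $\zeta$
with $t \succeq S^\zeta$. Up to equivalence, the $S^\zeta$ are precisely the
minimal families. For two such fields, $S^\zeta \simeq S^\eta$ if and only if
\[
\zeta(x)^{d(\mu) - d(\nu)} = \eta(x)^{d(\mu) - d(\nu)}
\]
for all cycline pairs $(\mu,\nu)$ and all $x \in Y_\zeta \cap Y_\eta$ containing
$\nu$.
\end{cor}
\begin{proof}
For generic $x$, the group $A_x$ consists of the classes $[\mu] - [\nu]$ of
cycline pairs with $\nu \in x$. By~\eqref{eq:degree}, $d$ is injective on
$A_x$. So every character of $A_x$ comes from $\TT^k$, and the proof of
Proposition~\ref{prop:field} works with $\TT^k$ in place of $\Ahat$. The rest
follows from Lemma~\ref{lem:minimal}.
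\end{proof}

In particular, all the minimal families are equivalent exactly when $\mu = \nu$
for every cycline pair, which is aperiodicity. This recovers the existence
theorem of \cite{KS}, and shows that its hypothesis is necessary if no
rescaling is allowed.

To decide when $\psi$ is injective we need defining relations for
$\Cmin{\Lambda}$. A \emph{cover} is a tuple $(\lambda, F, a_1, \dots, a_n)$ in
which $\lambda \in \Lambda$, the set $F \subset \Lambda$ is finite, $n \ge 0$,
each $a_i$ has the form $\mu_i\nu_i^*$, and
\begin{itemize}
\item[(C1)] for distinct indices $i_1, \dots, i_p$, the element
    $a_{i_1} \cdots a_{i_p}\lambda\lambda^*$ of $\Sigma_\Lambda$ does not
    depend on their order; and
\item[(C2)] each $y \in \Omega$ containing $\lambda$ either meets $F$ or is
    fixed by some $a_i$.
\end{itemize}
We consider the relation
\begin{itemize}
\item[(R)] $(1 - t_{a_1}) \cdots (1 - t_{a_n})\, t_\lambda t_\lambda^*
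    \prod_{\alpha \in F}(1 - t_\alpha t_\alpha^*) = 0$ for every cover.
\end{itemize}
Taking $n = 0$ and $\lambda$ a vertex gives~(CK). Taking the cover
$(\nu, \emptyset, \mu\nu^*)$ gives $t_\mu = t_\nu$ for each cycline pair.

\begin{theorem}\label{thm:relations}
Let $\Lambda$ be a finitely aligned $k$-graph.
\begin{enumerate}
\item The algebra $\Cmin{\Lambda}$ is universal for Toeplitz-Cuntz-Krieger
    families which satisfy~\textup{(R)}.
\item Let $t$ be a Toeplitz-Cuntz-Krieger family, and let
    $\psi : C^*(t) \to \Cmin{\Lambda}$ be a homomorphism with
    $\psi(t_\lambda) = \kappa(\lambda)S_\lambda$ for some $\kappa \in \Ahat$.
    Then $\psi$ is injective if and only if $\overline{\kappa}t$
    satisfies~\textup{(R)}.
\end{enumerate}
\end{theorem}

The proof uses the following known description of primitive ideals. For
$x \in W$ and $z \in \TT^k$, define $\Sigma_x$, $\pi_{x,z}$ and $\omega_{x,z}$
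as before, now using the action on $W$. Thus
$\pi_{x,z}(a)\xi_y = z^{d(a)}\xi_{a \cdot y}$ for $y$ in the orbit of $x$ at
which $a$ is defined. The algebra $\Tt C^*(\Lambda)$ is the $C^*$-algebra of the
path groupoid, a second-countable Hausdorff \'etale groupoid with unit space
$W$ \cite{FMY}. This groupoid is amenable \cite{RW}, so by \cite{IW} every
primitive ideal is induced from an isotropy group. The degree embeds each
isotropy group in $\ZZ^k$, and $\pi_{x,z}$ is equivalent to the representation
induced from the restriction of $z$. Hence
\begin{equation}\label{eq:EH}
\text{every primitive ideal of $\Tt C^*(\Lambda)$ has the form
$\ker\pi_{x,z}$.}
\end{equation}

The passage to a limit of isotropy groups below follows \cite{CN2}. The same
device is used for singular ideals in \cite{Hume}, and the fact that some set
of algebraic relations suffices is closely related to the density results of
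Gonzales and Hume \cite{GH}. Our contribution here is the explicit list~(R).

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
Statement (2) follows at once from~(1). To see that $S$ satisfies~(R), fix a
cover and $y \in \Omega_0$. The projection
$S_\lambda S_\lambda^*\prod_{\alpha \in F}(1 - S_\alpha S_\alpha^*)$ either
kills or fixes $\xi_y$. In the second case some $a_i$ fixes $y$, by~(C2).
By~(C1) we may move the factor $1 - S_{a_i}$ so that it acts before the other
$1 - S_{a_j}$, and it kills $\xi_y$.

It remains to show that $S \succeq t$ whenever $t$ satisfies~(R).
By~\eqref{eq:EH} we may assume that $t = \pi_{x,z}$. Suppose that
$a, b \in \Sigma_x$ have the same degree, and that $\lambda \in x$ lies in both
domains. Then $a(\lambda)$ and $b(\lambda)$ are elements of $x$ of the same
degree, so they are equal. Thus
\begin{equation}\label{eq:germs}
a\lambda\lambda^* = b\lambda\lambda^*
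\quad\text{for all sufficiently long } \lambda \in x.
\end{equation}

Let $D$ be the set of elements $\mu\nu^* \in \Sigma_x$ with
$z^{d(\mu) - d(\nu)} \neq 1$. We claim that:
\begin{itemize}
\item[($*$)] for all $a_1, \dots, a_n \in D$, all finite
    $F \subset \Lambda \setminus x$ and all $\lambda \in x$, there is a generic
    $y$ which contains $\lambda$, misses $F$, and is fixed by no $a_i$.
\end{itemize}
By~\eqref{eq:germs} we can extend $\lambda$ within $x$ so that (C1) holds. The
left-hand side of~(R) for $\pi_{x,z}$ sends $\xi_x$ to
$\prod_i(1 - z^{d(a_i)})\xi_x \neq 0$. So (C2) fails. The points at which it
fails form an open subset of $\Omega$, so one of them is generic. This
proves~($*$).

By ($*$) and countability, there are generic points $y_j$ such that
$1_{y_j} \to 1_x$ pointwise on $\Lambda$, and each element of $D$ fixes $y_j$
for only finitely many $j$. Passing to a subsequence, we may assume that each
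$a \in \Sigma_\Lambda$ fixes $y_j$ either for all large $j$ or for no large
$j$. The elements of the first kind form an inverse subsemigroup $M$ which is
disjoint from $D$. Domains are finite unions of sets $\nu\Lambda$, so an
idempotent belongs to $M$ if and only if its domain meets $x$.

Let $a \in M$. Then $a^*a \in M$, so $x$ meets $\dom a$. For
$\nu \in x \cap \dom a$ we have $a(\nu)a(\nu)^* = a\nu\nu^*a^* \in M$, so
$a(\nu) \in x$. Hence $a \cdot x \subset x$. Likewise $a^* \cdot x \subset x$,
and so $a \in \Sigma_x$. Also $a(\nu)\nu^*$ lies in $M$ and hence not in $D$,
which gives $z^{d(a)} = 1$. Thus $L = d(M)$ is a subgroup of $\ZZ^k$ with
$z \in L^\perp$. By~\eqref{eq:germs},
$M = \{a \in \Sigma_x : d(a) \in L\}$.

It follows that for all $a \in \Sigma_\Lambda$,
\[
\lim_{j} \omega_{y_j,1}(a) = 1_M(a) = \int_{L^\perp} \omega_{x,w}(a)\,dw,
\]
where $dw$ is normalised Haar measure. By linearity and continuity, the two
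outer expressions agree on all of $\Tt C^*(\Lambda)$. Let $b$ be a positive
element of $\ker S$. Each $\omega_{y_j,1}(b)$ is zero, so the continuous
nonnegative function $w \mapsto \omega_{x,w}(b)$ has integral zero over
$L^\perp$. Hence $\omega_{x,z}(b) = 0$. So $\omega_{x,z}$ vanishes on $\ker S$,
and $S \succeq \pi_{x,z}$.
\end{proof}

In rank one, the two special cases of~(R) noted above are enough.

\begin{cor}\label{cor:rank one}
Let $E$ be any countable directed graph, and let
$\psi : C^*(t) \to \Cmin{E^*}$ be as in Theorem~\ref{thm:relations}(2). Then
$\psi$ is injective if and only if $t$ satisfies \textup{(CK)} and
$t_\rho \in \CC t_{r(\rho)}$ for every cycle $\rho$ without an entrance.
\end{cor}
\begin{proof}
The conditions are necessary because $\kappa S$ satisfies them. Suppose that
they hold. Applying $\psi$ shows that $t_\rho = \kappa(\rho)t_{r(\rho)}$. After
replacing $t$ by $\overline{\kappa}t$, we therefore have $t_\mu = t_\nu$ for
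every cycline pair. The proof of Theorem~\ref{thm:relations} used (R) for
$\pi_{x,z}$ only to obtain~($*$). So it suffices to prove ($*$) whenever
$t \succeq \pi_{x,z}$.

In a directed graph, an element $\mu\nu^*$ with $\mu \neq \nu$ fixes at most
one point of $W$. So each $a \in D$ fixes only $x$. If $x$ were generic, then
$a$ would restrict to $\mu\nu^*$ for a cycline pair with $\nu \in x$, and
$t_\mu = t_\nu$ would force $z^{d(a)} = 1$. Hence no element of $D$ fixes a
generic point.

So if ($*$) fails, then every generic point containing $\lambda$ meets $F$. The
finite set
\[
F' = \{\beta : \lambda\beta \in \MCE(\lambda,\alpha)
    \text{ for some } \alpha \in F\}
\]
is then exhaustive. By (CK), $\pi_{x,z}$ annihilates
$\lambda\lambda^*\prod_{\beta \in F'}(1 - \lambda\beta(\lambda\beta)^*)$. But
this element fixes $\xi_x$, because $\lambda \in x$ and $x$ misses $F$. This
contradiction proves~($*$).
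\end{proof}

\begin{rmk}
The injectivity criterion in the 2008 preprint version of \cite{Sims} does not
mention~(CK). That hypothesis is needed, as the Toeplitz algebra of a graph
with two vertices joined by one edge shows.
\end{rmk}

Our last example shows that covers with $n \ge 2$ are needed in higher rank,
even when $S$ is co-universal.

\begin{example}
Let $\Lambda$ be the $2$-graph with vertices $v, w_1, w_2$ and the following
edges. In degree $(1,0)$ there are loops $b$ at $v$ and $b_2$ at $w_2$, and an
edge $f_1$ from $w_1$ to $v$. In degree $(0,1)$ there are loops $c$ at $v$ and
$c_1$ at $w_1$, and an edge $f_2$ from $w_2$ to $v$. The factorisation rules
are
\[
bc = cb, \qquad f_1c_1 = cf_1, \qquad bf_2 = f_2b_2.
\]
For a cycline pair $(\mu,\nu)$, the difference $d(\mu) - d(\nu)$ lies in
$0 \oplus \ZZ$ if the source is $w_1$, and in $\ZZ \oplus 0$ if the source is
$w_2$. If the source is $v$, then extending by $f_1$ and by $f_2$ shows that it
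lies in both, so $\mu = \nu$. Hence (c) holds, and $S$ is co-universal.

The points of $\Omega$ containing $v$ are $x = \{b^mc^n : m,n \in \NN\}$, the
paths $b^mf_1c_1^\infty$, and the paths $c^mf_2b_2^\infty$. Each is fixed by
$b$ or by $c$. So $(v, \emptyset, b, c)$ is a cover, and
\[
(S_v - S_b)(S_v - S_c) = 0.
\]
The one-dimensional representation $\pi_{x,(-1,-1)}$ violates this relation. It
satisfies (CK), and it vanishes on all paths with source $w_1$ or $w_2$. So
$t = S \oplus \pi_{x,(-1,-1)}$ is a nonvanishing Cuntz-Krieger family with
$t_\mu = t_\nu$ for every cycline pair, and yet the homomorphism
$t_\lambda \mapsto S_\lambda$ is not injective.
\end{example}

\end{document}
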